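\documentclass{article}

\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=3.2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}

\title{On the maximal stopping time of the Collatz map in $\F_2[x]$ and $\F_p[x]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Collatz map on $\F_2[x]$ sends $f$ to $\frac{f}{x}$ if $f(0)=0$ and to $(x+1)f+1$ otherwise. Every non-zero polynomial eventually reaches $1$, and for polynomials of degree $n$ the average number of steps is linear in $n$. We show that the maximal number of steps is at least $cn^{\alpha}$, where $c>0$ and $\alpha=\frac{3+\log_23}{4}=1.146\ldots$. This confirms the superlinear growth suspected by Alon, Behajaina, and Paran, and exceeds by a power of $n$ the lower bound $n\log n$ suggested by computations. We also prove a lower bound with an exponent greater than $1$ in $\F_p[x]$, for every prime $p$.
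\end{abstract}

\section{Introduction}

The Collatz map halves an even positive integer and sends an odd one $m$ to $3m+1$. It is not known whether every orbit contains $1$; see \cite{lagarias} for the history of this problem and \cite{Tao} for a result on almost all orbits.

Hicks, Mullen, Yucas, and Zavislak \cite{Hicks} transferred the problem to $\F_2[x]$. Their map $T_0$ and its acceleration $T_1$ are
$$T_0(f)=\begin{cases}\frac{f}{x}&\text{if } f(0)=0,\\ (x+1)f+1&\text{if } f(0)=1,\end{cases}
\qquad
T_1(f)=\begin{cases}\frac{f}{x}&\text{if } f(0)=0,\\ \frac{(x+1)f+1}{x}&\text{if } f(0)=1.\end{cases}$$
They proved that every $f\neq0$ reaches $1$, so here the question is how long this takes. The \textit{stopping time} $\tau_i(f)$ is the first $k\geq0$ with $T_i^k(f)=1$. Clearly $\tau_1(f)\leq\tau_0(f)\leq2\tau_1(f)$. We study the \textit{maximal stopping time}
$$\sigma_2(n)=\max\{\tau_1(f)\mid f\in\F_2[x],\ \deg(f)=n\}.$$

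The bound $\sigma_2(n)=O(n^2)$ of \cite{Hicks} was improved to $O(n^{3/2})$ by Alon, Behajaina, and Paran \cite{alon}. Inselmann \cite{Ins} found a second proof of this bound and showed that the average of $\tau_1$ in degree $n$ is asymptotic to $2n$. Question~4.1 of \cite{alon} asks for the growth of the maximum. Its authors suspected that the growth is not linear, and reported experiments of Rosenperl pointing to a lower bound $n\log n$. Computations for an explicit family in \cite[Section 3]{Ins} also suggest stopping times of order $n\log n$. To our knowledge, no superlinear lower bound has been proved. Our main result gains a power of $n$.

\begin{thm}\label{main}
There exists $c>0$ such that for all $n\geq1$
$$\sigma_2(n)\geq c\,n^{\alpha},\qquad\text{where }\alpha=\frac{3+\log_23}{4}=1.146\ldots.$$
\end{thm}

The degree of a polynomial plays the role of the logarithm of an integer. For integers $m$, the average stopping time is conjectured to have order $\log m$, and the stochastic models of Lagarias and Weiss \cite{LW} predict the same order for the largest stopping times. By \cite{Ins}, the polynomial analogue of the first prediction is true. Theorem \ref{main} shows that the analogue of the second is false, even if a factor $n^{o(1)}$ is allowed.

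The proof works in every positive characteristic. For a prime $p$, define $T:\F_p[x]\to\F_p[x]$ by
$$T(f)=\begin{cases}\frac{f}{x}&\text{if } f(0)=0,\\ \frac{(x+1)f-f(0)}{x}&\text{if } f(0)\neq0.\end{cases}$$
This is the acceleration of the map of Behajaina and Paran \cite{BP}. It has many cycles when $p$ is odd, so the stopping time $\tau(f)$ is defined as the least $k\geq 0$ for which $T^k(f)$ is periodic. For $p=2$ and $f\neq0$ this is $\tau_1(f)$. Let $\sigma_p(n)$ be the maximum of $\tau$ in degree $n$. It is known that $\sigma_p(n)=O_p(n^2)$ \cite{BP}, and Question~4.3 of \cite{alon} asks for the true growth. The following theorem contains Theorem \ref{main} as the case $p=2$.

\begin{thm}\label{mainp}
Let $p$ be a prime and $H_p=1+\frac12+\dots+\frac1p$. There exists $c_p>0$ such that for all $n\geq1$
$$\sigma_p(n)\geq c_p\,n^{\alpha_p},\qquad\text{where }\alpha_p=1+\tfrac14\log_pH_p>1.$$
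\end{thm}

We represent an orbit as a walk in an array that obeys Pascal's rule. Up to a change of coordinates, this picture is taken from \cite[Section 3]{Ins}; for $p=2$ such arrays are the configurations of Ledrappier's system \cite{Led}. It is remarked in \cite{Ins}, without proof, that walks of length of order $n^{3/2}$ occur if the array may have an arbitrary period $n$. The period of an array that comes from a polynomial, however, is a power of $p$.

In Section 2 we construct a periodic array whose walks are slow, and remain slow in a large space of linear combinations of its translates. In Section 3 we cut this array to a period that is a power of $p$ and estimate the effect of the cut. Apart from Lucas' theorem and Hoeffding's inequality, the proof is self-contained.

\section{On arrays with slow walks}

Fix a prime $p$ and write $\N=\{0,1,2,\dots\}$.

\begin{defn}
An \textit{array} is a map $A$ from $\Z\times\N$ or $\Z\times\Z$ to $\F_p$ such that
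$$A(t+1,j)=A(t,j)+A(t,j+1)$$
everywhere. We call $t$ the \textit{height} and $j$ the \textit{column} of the point $(t,j)$. A \textit{walk} in $A$ moves from $(t,j)$ to $(t+1,j)$ if $A(t,j)\neq0$, and to $(t,j+1)$ if $A(t,j)=0$. These steps are called \textit{vertical} and \textit{horizontal}, respectively.
\end{defn}

Every sequence $\Z\to\F_p$ is column $0$ of exactly one array on $\Z\times\N$. By induction on $k\geq0$, every array satisfies
\begin{align}
A(t+k,j)&=\sum_{e=0}^k\binom keA(t,j+e),\label{up}\\
A(t,j+k)&=\sum_{e=0}^k(-1)^{k-e}\binom keA(t+e,j).\label{right}
\end{align}

\begin{lem}\label{orbit}
Suppose that $N$ is a power of $p$ and $A$ is an array on $\Z\times\N$ with period $N$ in $t$. Suppose that the walk from $(0,0)$ enters a column $J\geq1$ at height $h$, and that this column is not identically zero. Then there is a non-zero $f\in\F_p[x]$ with $\deg(f)<N$ and $\tau(f)\geq h+J$.
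\end{lem}

\begin{proof}
By \eqref{right} we have $A(t,j+N)=A(t+N,j)-A(t,j)=0$. Thus
$$f_{t,j}=\sum_{k\geq0}A(t,j+k)x^k$$
is a polynomial of degree less than $N$. If $A(t,j)=0$, then $T(f_{t,j})=f_{t,j+1}$. Otherwise $T(f_{t,j})=f_{t,j}+f_{t,j+1}=f_{t+1,j}$. So the orbit of $f=f_{0,0}$ follows the walk, and
$$T^{h+J-1}(f)=xf_{h,J},\qquad T^{h+J}(f)=f_{h,J}.$$
If $f_{h,J}$ were zero, column $J$ would vanish by \eqref{up} and periodicity. Hence the degree drops at this step. As $T$ never raises the degree, $T^{h+J-1}(f)$ is not periodic.
\end{proof}

We therefore look for arrays in which walks climb a lot while advancing through few columns. Let $q\geq4$ be a power of $p$, and put
$$W=q^3,\qquad N=q^4,\qquad a=q^2-1,\qquad b=q+1,\qquad d=a+b.$$
We work in the ring
$$R=\F_p[X]/\big(X^a(X-1)^b+1\big),$$
and write $Y=X-1$. Since $X^aY^b=-1$, both $X$ and $Y$ are units of $R$. Put $z=X^{-q}Y^{-1}$. The ring is chosen for the sake of the following two identities.

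\begin{lem}\label{frobenius}
In $R$ we have
\begin{enumerate}
\item $X^{-W}=1+z$,
\item $Y^S=1$, where $S=q^3+q^2+q+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U=X^{-1}$ and $\zeta=X^{q-1}Y=X^q(1-U)$. Then $\zeta^{q+1}=X^aY^b=-1$, so $\zeta^q=-\zeta^{-1}$. We have $U^q=\zeta^{-1}(1-U)$. Raising this to the power $q$ twice gives
\begin{align*}
U^{q^2}&=-\zeta(1-U^q)=1-\zeta-U,\\
U^{q^3}&=1+\zeta^{-1}-U^q=1+\zeta^{-1}U=1+z.
\end{align*}
This proves 1. It follows that $Y^WX^{-W}=(1-U)^W=-z$, and hence
$$Y^{W+1}=-X^{W-q}=(-X^a)^q=Y^{-qb}.$$
Since $W+1+qb=S$, this proves 2.
\end{proof}

\begin{defn}
For $u\in R$, let $\varphi(u)$ be the coefficient of $X^{d-1}$ in the representative of $u$ of degree less than $d$. Define
$$A_u(t,j)=\varphi(uX^tY^j)\qquad(t,j\in\Z).$$
This is an array, because $X=1+Y$. We call $u$ \textit{admissible} if $u=X^eP(X^W)$ for some $e\in\Z$ and some non-zero polynomial $P$ over $\F_p$ of degree less than $q$.
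\end{defn}

The central fact is that for every admissible $u$, the array $A_u$ contains a steep staircase of non-zero entries.

\begin{lem}\label{barrier}
Suppose that $u$ is admissible. Then there is a non-decreasing function $\beta:\Z\to\Z$ such that for all $t\in\Z$
$$\beta(t+a)=\beta(t)+b\qquad\text{and}\qquad A_u(t,\beta(t))\neq0.$$
\end{lem}

\begin{proof}
Let $u=X^eP(X^W)$ and put $Q(y)=(1+y)^{q-1}P\big(\frac1{1+y}\big)$. This is a non-zero polynomial of degree less than $q$, and $u=X^{e+(q-1)W}Q(z)$ by Lemma \ref{frobenius}. Multiplying $u$ by a power of $X$ only translates $A_u$. So we may assume that
$$u=\sum_{m\in E}\gamma_mz^m,\qquad\emptyset\neq E\subseteq\{0,\dots,q-1\},\qquad\gamma_m\in\F_p\setminus\{0\}.$$

Consider the points $(la+qm,\,lb+m)$ with $l\in\Z$ and $m\in E$, and call $m$ the \textit{type} of such a point. List them as $(t_i,j_i)$, $i\in\Z$, in the lexicographic order of $(l,m)$. Both $t_i$ and $j_i$ are strictly increasing in $i$, because $a>q(q-1)$ and $b>q-1$. Define
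$$\beta(t)=j_i-1\qquad\text{for }t_i\leq t<t_{i+1}.$$
Then $\beta$ is non-decreasing and $\beta(t+a)=\beta(t)+b$.

Fix $t$ with $t_i\leq t<t_{i+1}$. For $m\in E$, let $k\leq i$ be the largest index of a point of type $m$. The next point of type $m$ is $(t_k+a,j_k+b)$, so $t_{i+1}\leq t_k+a$ and $j_{i+1}\leq j_k+b$. Since $X^aY^b=-1$, the contribution of $\gamma_mz^m$ to $A_u(t,\beta(t))$ is
$$\pm\gamma_m\,\varphi\big(X^{t-t_k}Y^{j_i-1-j_k}\big).$$

If $k<i$, then $0\leq t-t_k\leq a-1$ and $0\leq j_i-1-j_k\leq b-2$. The argument of $\varphi$ is then a polynomial in $X$ of degree at most $d-3$, and the contribution is zero.

The case $k=i$ occurs for exactly one $m$. With $r=t-t_i$ we have $0\leq r<a$ and
$$X^rY^{-1}=\frac{X^r-1}{X-1}+Y^{-1}=\frac{X^r-1}{X-1}-X^aY^{b-1}.$$
The first term on the right has degree less than $d-1$, and $X^aY^{b-1}$ is monic of degree $d-1$. Thus $\varphi(X^rY^{-1})=-1$, and $A_u(t,\beta(t))=\pm\gamma_m\neq0$.
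\end{proof}

\begin{prop}\label{slow}
Suppose that $u$ is admissible.
\begin{enumerate}
\item No column of $A_u$ contains $d$ consecutive zeros.
\item A finite walk in $A_u$ with at most $N$ vertical steps has fewer than $3W$ horizontal steps.
\end{enumerate}
\end{prop}

\begin{proof}
The elements $X^tY^j,\dots,X^{t+d-1}Y^j$ form a basis of $R$. So $d$ consecutive zeros in a column would give $\varphi(uR)=0$ and hence $A_u=0$, contradicting Lemma \ref{barrier}. This proves 1.

For 2., let the walk start at $(t_0,j_0)$. By Lemma \ref{frobenius}, the array $A_u$ has period $S$ in $j$. After adding a multiple of $S$ to the function $\beta$ of Lemma \ref{barrier}, we may assume that $j_0\leq\beta(t_0)<j_0+S$. Every point $(t,j)$ of the walk then satisfies $j\leq\beta(t)$, because $\beta$ is non-decreasing and a step from $(t,\beta(t))$ is vertical. So the number of horizontal steps is at most
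$$\beta(t_0+N)-j_0<S+b\left\lceil\frac Na\right\rceil=S+(q+1)(q^2+2)=2q^3+2q^2+3q+3\leq3W.\qedhere$$
\end{proof}

\section{A lower bound for the stopping time}

We first describe the idea. Take $N$ consecutive entries of column $0$ of $A_1$ and repeat them periodically. The resulting array comes from a polynomial. The cut spreads through it in the shape of Pascal's triangle modulo $p$, but in every large hole of this shape the array agrees with some admissible $A_u$. By Proposition \ref{slow}, a walk uses only $O(W)$ columns to climb through such a hole, however tall it is. To control the walk between the holes, we replace $O(W)$ entries next to the cut by random ones.

For $p=2$, column $J$ meets the cut $2^{s(J)}$ times per period, where $s(J)$ is the binary digit sum of $J$. Each crossing costs $O(W)$ columns. So we expect the number of periods that the walk climbs to be at least of order
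$$\sum_{0\leq i<q}2^{-s(iW)}=q^{\log_2(3/2)}.$$
We now make this precise.

Let $\kappa$ be the least power of $p$ with $\kappa\geq26$, and put
$$M=\kappa W,\qquad L=\lfloor q/2\rfloor.$$
Throughout this section $q$ is sufficiently large in terms of $p$. In particular, $M\leq N/p$.

\begin{defn}
Let $\xi=(\xi_0,\dots,\xi_{13W-1})\in\F_p^{13W}$.
\begin{enumerate}
\item Let $B$ be the array on $\Z\times\N$ with period $N$ in $t$ and
$$B(t,0)=\begin{cases}\xi_t&\text{if }0\leq t<13W,\\ \varphi(X^t)&\text{if }13W\leq t<N.\end{cases}$$
\item For $0\leq J<N$, let $I_J$ be the set of all $0\leq i\leq J$ with $p\nmid\binom Ji$. The set of \textit{seams} of $J$ is
$$\Sigma_J=\{s\in\Z\mid s\equiv-i\pmod N\text{ for some }i\in I_J\}.$$
\end{enumerate}
\end{defn}

By Lucas' theorem, $i\in I_J$ if and only if every base $p$ digit of $i$ is at most the corresponding digit of $J$. Hence a power of $p$ that divides $J$ and $N$ divides every seam of $J$. Also $N\Z=\Sigma_0\subseteq\Sigma_J$. So if $M$ divides $J$, the distance between consecutive seams of $J$ is at least $M\geq26W$ and at most $N$.

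\begin{lem}\label{holes}
Suppose that $0\leq J<N$ is a multiple of $M$, and that $s<s'$ are consecutive seams of $J$.
\begin{enumerate}
\item There is an admissible $u$, independent of $\xi$, such that
$$B(t,J+w)=A_u(t,w)\qquad\text{whenever }w\geq0,\quad t\geq s+13W,\quad t+w<s'.$$
\item For $0\leq k<13W$ we have $B(s+k,J)=\lambda\xi_k+\mu_k$, where $\lambda\neq0$ and $\mu_k$ are independent of $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i\in I_J$, let $r_i\in[0,N)$ be the residue of $s+i$ modulo $N$, and let $\lambda_i=(-1)^{J-i}\binom Ji\in\F_p\setminus\{0\}$. The $r_i$ are distinct multiples of $M$, and exactly one of them is $0$. Since $s+N-r_i$ is a seam greater than $s$, we have $r_i+s'-s\leq N$. For $0\leq k<s'-s$, equation \eqref{right} gives
$$B(s+k,J)=\sum_{i\in I_J}\lambda_iB(r_i+k,0),$$
and all the heights $r_i+k$ lie in $[0,N)$.

If $k<13W$, only the term with $r_i=0$ depends on $\xi$. This proves 2. If $k\geq13W$, the sum equals $A_u(s+k,0)$, where
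$$u=X^{-s}\sum_{i\in I_J}\lambda_iX^{r_i}.$$
This $u$ is admissible, as the numbers $r_i/W$ are distinct integers in $[0,q)$. So 1. holds for $w=0$. It follows for all $w$ by \eqref{right}.
\end{proof}

\begin{lem}\label{random}
There is a choice of $\xi$ with the following properties.
\begin{enumerate}
\item Each column $0\leq j\leq N/p$ of $B$ contains a zero entry and a non-zero entry.
\item Suppose that $0\leq J<N$ is a multiple of $M$, that $s\in\Sigma_J$, and that
$$0\leq w<12W,\qquad s-w\leq t\leq s+13W-L.$$
Then at least $L/4$ of the first $L$ steps of the walk in $B$ from $(t,J+w)$ are vertical.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\xi$ uniformly at random. Call a point $(t,j)$ \textit{free} if the entries $B(t+k,j)$, $0\leq k<L$, are independent and uniformly distributed.

Every point $(t,J+w)$ as in 2. is free. Indeed, by \eqref{right}, the entry $B(t+k,J+w)$ is a linear combination of $B(t+k,J),\dots,B(t+k+w,J)$ whose first and last coefficients are $\pm1$. The heights involved lie in $(s-12W,s+25W)$. By Lemma \ref{holes}, only the entries with heights in $[s,s+13W)$ among these depend on $\xi$. There are two cases.
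\begin{itemize}
\item If $t\geq s$, then $B(t+k,J+w)$ is an affine function of $\xi$ in which the variable of smallest index is $\xi_{t+k-s}$. Here $0\leq t+k-s<13W$.
\item If $t<s$, then it is an affine function of $\xi$ in which the variable of largest index is $\xi_{t+k+w-s}$. Here $0\leq t+k+w-s<w+L\leq13W$.
\end{itemize}
In both cases the $L$ affine functions have linearly independent linear parts, so the point is free. The argument of the first case, applied to column $0$, also shows that $(13W-L,j)$ is free for every $0\leq j\leq N/p$, because $13W+N/p\leq N$. Hence 1. fails with probability at most $2N(1-\frac1p)^L$.

Next we use the parity sequence argument of Terras \cite{Terras}, whose polynomial form also appears in \cite{Ins}. Let $(t,j)$ be free. After $k<L$ steps, the walk from $(t,j)$ is at a point $(t+e,j+k-e)$, where $e$ is determined by the entries it has met before. By \eqref{right}, the entry at this point is $B(t+k,j)$ plus a linear combination of $B(t+e,j),\dots,B(t+k-1,j)$. Thus the vector of the first $L$ entries met by the walk is a bijective function of $(B(t+k,j))_{0\leq k<L}$, and so it is uniformly distributed.

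The number of vertical steps among the first $L$ therefore has the binomial distribution with success probability $1-\frac1p\geq\frac12$. Hoeffding's inequality \cite{Hoeffding} says that such a variable falls short of its mean by at least $\epsilon L$ with probability at most $\exp(-2\epsilon^2L)$. We apply this with $\epsilon=\frac14$. Up to periodicity, 2. concerns at most $N^2$ points. So the probability that 1. or 2. fails is at most
$$2N\left(1-\tfrac1p\right)^L+N^2\exp(-L/8),$$
which tends to $0$ as $q\to\infty$.
\end{proof}

From now on $\xi$ is fixed as in Lemma \ref{random}.

\begin{lem}\label{strip}
Suppose that $0\leq J<N$ is a multiple of $M$. A walk in $B$ that starts in column $J$ and ends on entering column $J+12W$ has at least $W$ vertical steps.
\end{lem}

\begin{proof}
Suppose that the walk starts at $(t_0,J)$ and has fewer than $W$ vertical steps. Let $s$ be the least seam of $J$ with $s+13W>t_0$, and let $s^-<s<s^+$ be its neighbours in $\Sigma_J$. Every step starts at a point $(t,J+w)$ with
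$$0\leq w<12W,\qquad s^-+13W\leq t<s+14W.$$
In particular, $t+w<s^+$. We divide the steps into four classes according to their starting points:
\begin{enumerate}
\item[(a)] $t+w<s$,
\item[(b)] $t+w\geq s$ and $t\leq s+13W-L$,
\item[(c)] $s+13W-L<t<s+13W$,
\item[(d)] $t\geq s+13W$.
\end{enumerate}
Since $t$ and $t+w$ never decrease along the walk, the steps of each class are consecutive.

By part 1 of Lemma \ref{holes}, the steps of class (a) form a translate of a walk in $A_u$ for an admissible $u$. The same holds for class (d). By Proposition \ref{slow}, each of these two classes contains fewer than $3W$ horizontal steps.

Split class (b) into groups of $L$ consecutive steps and a remainder of fewer than $L$ steps. By Lemma \ref{random}, each full group contains at least $L/4$ vertical steps, so there are fewer than $4W/L$ full groups. Thus class (b) contains fewer than $4W+L\leq5W$ steps.

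Class (c) involves fewer than $L$ heights. Suppose that at one of them the walk makes $L+d$ horizontal steps, the first from $(t,J+w)$. By \eqref{up}, column $J+w$ vanishes at the heights $t,\dots,t+L+d-1$. These include the $d$ heights $s+13W,\dots,s+13W+d-1$. As $s+13W+d+w\leq s+26W\leq s^+$, part 1 of Lemma \ref{holes} applies to those $d$ entries. This contradicts part 1 of Proposition \ref{slow}. So class (c) contains fewer than $L(L+d)\leq W$ horizontal steps.

Altogether there are fewer than $3W+5W+W+3W=12W$ horizontal steps, a contradiction.
\end{proof}

Now consider the walk in $B$ from $(0,0)$. By periodicity and part 1 of Lemma \ref{random}, it reaches column $N/p$. For $0\leq j\leq N/p$, let $h(j)$ be the height of its first point in column $j$. Lemma \ref{strip} gives
\begin{equation}\label{climb}
h(J')-h(J)\geq\frac{J'-J}{\kappa}\qquad\text{for all multiples $J,J'$ of $M$ with }0\leq J\leq J'\leq N/p.
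\end{equation}

The next lemma shows that the walk passes any fixed number of seams within $O(W)$ columns, however far apart these seams are. Define multiples $w_i$ of $M$ by
$$w_0=0,\qquad w_{i+1}=(\kappa+1)(w_i+14M).$$

\begin{lem}\label{pass}
Suppose that $J\geq 0$ is a multiple of $M$ and $J+w_{i+1}\leq N/p$. Then the interval $\big(h(J+w_i),\,h(J+w_{i+1})\big]$ contains a seam of $J$.
\end{lem}

\begin{proof}
Let $s,s'$ be the consecutive seams of $J$ with $s\leq h(J+w_i)<s'$, and put $v=w_i+14M$. By \eqref{climb}, we have $h(J+v-M)\geq s+13W$. We claim that
$$h(J+v)+v\geq s'.$$
Suppose not, and consider the part of the walk between its entries into the columns $J+v-M$ and $J+v$. Each of its points $(t,J+w)$ satisfies $t\geq s+13W$ and $t+w<s'$. By Lemma \ref{holes}, this part is a translate of a walk in $A_u$ for an admissible $u$. It has $M>3W$ horizontal steps and fewer than $s'-s\leq N$ vertical steps. This contradicts Proposition \ref{slow}, and the claim follows.

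Since $w_{i+1}=v+\kappa v$, inequality \eqref{climb} now gives $h(J+w_{i+1})\geq h(J+v)+v\geq s'$.
\end{proof}

Let $D_0$ be the least power of $p$ with $D_0\geq w_{2p+1}$, and put $D_k=p^kD_0$. Then $M$ divides $D_0$, and the ratio $D_0/W$ depends only on $p$. In particular, $D_0\leq N/p$ for large $q$.

\begin{prop}\label{count}
Suppose that $k\geq0$, that $J\geq0$ is a multiple of $D_k$, and that $J+D_k\leq N/p$. Then
$$\#\Big(\Sigma_J\cap\big(h(J),h(J+D_k)\big]\Big)\geq2p+H_p^{\,k}.$$
\end{prop}

\begin{proof}
We use induction on $k$. For $k=0$, apply Lemma \ref{pass} with $i=0,\dots,2p$.

Assume the claim for $k$, and let $J$ be a multiple of $D_{k+1}$ with $J+D_{k+1}\leq N/p$. Put $J_m=J+mD_k$. For $0\leq m<p$, let $n_m$ be the number of seams of $J$ in the interval $V_m=\big(h(J_m),h(J_{m+1})\big]$. By Lucas' theorem,
$$\Sigma_{J_m}=\bigcup_{e=0}^m(\Sigma_J-eD_k)\qquad(0\leq m<p).$$
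The seams of $J$ are multiples of $D_{k+1}$, and $eD_k<D_{k+1}$. So $V_m+eD_k$ contains at most $n_m+1$ seams of $J$. Together with the induction hypothesis for $J_m$, this gives
$$2p+H_p^{\,k}\leq\#(\Sigma_{J_m}\cap V_m)\leq(m+1)(n_m+1).$$
Dividing by $m+1$, summing over $m$, and using $H_p\geq\frac32$, we obtain
$$\sum_{m=0}^{p-1}n_m\geq H_p\big(2p+H_p^{\,k}\big)-p\geq2p+H_p^{\,k+1}.$$
The intervals $V_m$ partition $\big(h(J),h(J+D_{k+1})\big]$, so the induction is complete.
\end{proof}

It remains to collect the results.

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainp}]
Choose $K$ with $D_K=N/p$. Then $p^K=q/C$, where $C=pD_0/W$ depends only on $p$. Apply Proposition \ref{count} with $k=K$ and $J=0$. Since $\Sigma_0=N\Z$ and $h(0)=0$, we get
$$h(N/p)\geq NH_p^{\,K}=N\left(\frac qC\right)^{\log_pH_p}=c'N^{\alpha_p},$$
where $c'>0$ depends only on $p$. Column $N/p$ of $B$ is not identically zero by Lemma \ref{random}. So Lemma \ref{orbit} gives a non-zero $f\in\F_p[x]$ with
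$$\deg(f)<N=q^4\qquad\text{and}\qquad\tau(f)\geq c'N^{\alpha_p}.$$

Given a large $n$, let $q$ be the largest power of $p$ with $q^4\leq n$, so that $N>n/p^4$. The polynomial $x^{n-\deg(f)}f$ has degree $n$, and its orbit contains $f$. Hence
$$\sigma_p(n)\geq\tau(f)\geq c'p^{-4\alpha_p}n^{\alpha_p}.$$
Since $\sigma_p(n)\geq\tau(x^n)=n$, we can decrease the constant to cover the finitely many remaining $n$. Finally, $\alpha_2=1+\frac14\log_2\frac32=\frac{3+\log_23}4$.
\end{proof}

\begin{rem}
The proof produces many slow polynomials. All but a proportion $o(1)$ of the vectors $\xi$ satisfy Lemma \ref{random}, and by \eqref{up} different vectors give different polynomials. So for large $N=q^4$, at least $\frac12p^{13N^{3/4}}$ polynomials of degree less than $N$ have stopping time at least $c'N^{\alpha_p}$.
\end{rem}

\begin{rem}
Theorem \ref{mainp} also holds for the unaccelerated map of \cite{BP}, which sends $f$ to $(x+1)f-f(0)$ when $f(0)\neq0$. Let $\mathcal C$ be a cycle of that map, and let $\mathcal C'$ consist of the points of $\mathcal C$ whose predecessor in $\mathcal C$ is divisible by $x$. Then $T$ maps $\mathcal C$ into $\mathcal C'$ and permutes $\mathcal C'$. So the unaccelerated orbit of $f$ needs at least $\tau(f)-1$ steps to enter a cycle, and it needs at least $n-1$ steps for $f=x^n$. This gives the bound for all $n\geq2$.
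\end{rem}

\begin{rem}
We have not determined the exact order of growth. Theorem \ref{main} and \cite{alon} give
$$1.146<\liminf_{n\to\infty}\frac{\log\sigma_2(n)}{\log n}\leq\limsup_{n\to\infty}\frac{\log\sigma_2(n)}{\log n}\leq\frac32,$$
and we do not know whether the limit exists.
\end{rem}

\begin{thebibliography}{99}

\bibitem{alon}
G.~Alon, A.~Behajaina, and E.~Paran.
On the stopping time of the Collatz map in $\F_2[x]$.
arXiv:2401.03210, 2024.

\bibitem{BP}
A.~Behajaina and E.~Paran.
The Collatz problem in $\F_p[x]$ and $\F_p[[x]]$.
\textit{Finite Fields Appl.}, 91, 2023.

\bibitem{Hicks}
K.~Hicks, G.~L. Mullen, J.~L. Yucas, and R.~Zavislak.
A polynomial analogue of the $3n+1$ problem.
\textit{Amer. Math. Monthly}, 115:615--622, 2008.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\textit{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

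\bibitem{Ins}
M.~Inselmann.
On the average stopping time of the Collatz map in $\F_2[x]$.
arXiv:2401.12781, 2024.

\bibitem{lagarias}
J.~C. Lagarias, editor.
\textit{The Ultimate Challenge: The $3x+1$ Problem}.
American Mathematical Society, 2010.

\bibitem{LW}
J.~C. Lagarias and A.~Weiss.
The $3x+1$ problem: two stochastic models.
\textit{Ann. Appl. Probab.}, 2:229--261, 1992.

\bibitem{Led}
F.~Ledrappier.
Un champ markovien peut \^etre d'entropie nulle et m\'elangeant.
\textit{C. R. Acad. Sci. Paris S\'er. A-B}, 287:A561--A563, 1978.

\bibitem{Tao}
T.~Tao.
Almost all orbits of the Collatz map attain almost bounded values.
\textit{Forum Math. Pi}, 10:e12, 2022.

\bibitem{Terras}
R.~Terras.
A stopping time problem on the positive integers.
\textit{Acta Arith.}, 30:241--252, 1976.

\end{thebibliography}

\end{document}
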